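\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sn}{{\mathcal S}_n}

\title{Posets without two long incomparable chains and ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pouzet and Zaguia proved that every semiorder embeds into an ordered group whose order is a semiorder. They asked whether, for every $n\geq 4$, a poset containing no direct sum of two nonempty chains with $n+1$ elements in all embeds into an ordered group with the same property. We prove that it does. The group can be taken abelian, and equal to $\ZZ$ if the poset is finite. For each $n$, a single order on $\QQ$ serves for all finite posets, which extends the Scott--Suppes theorem, and a single order on $\QQ\times\QQ$ serves for all countable ones. We also describe, by means of integer valued quasimorphisms, all ordered groups with this property, which solves a second problem of these authors. The embedding theorem fails if an infinite chain or a third chain is allowed.
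\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the effect of excluding a direct sum of two chains from an ordered group. Let $\Sn$ be the set of direct sums $p\oplus q$ of two nonempty chains with $p+q=n+1$. The posets which embed no member of $\mathcal S_3$ are the semiorders. Pouzet and Zaguia \cite{PZ} showed that an ordered group which embeds one member of $\Sn$ embeds all of them. For $n=3$ they showed that the group operation imposes nothing more: every semiorder embeds into an abelian ordered group whose order is a semiorder. They left the cases $n\geq4$ open \cite[Problem 3]{PZ}, and asked for a description of the corresponding ordered groups \cite[Problem 1]{PZ}.

We solve both problems for every $n$. The proof for $n=3$ in \cite{PZ} rests on the theorem of Scott and Suppes \cite{SS}, which provides a group in advance: the reals, with $x$ below $y$ when $y-x\geq1$. For $n\geq4$ the class of posets is much larger, since it contains every poset without a three-element chain, and the group has to be constructed. We obtain an order on the reals in which $x$ is below $y$ whenever $y-x\geq n-2$, and never when $y-x<1$. The differences between $1$ and $n-2$ carry the remaining information.

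Several earlier works are close to ours. Threshold representations of countable semiorders are due to Manders \cite{Manders} and to Beja and Gilboa \cite{BG}; see also \cite{BP}. Fishburn \cite{Fishburn} proved that a finite interval order omits $1\oplus n$ if and only if it can be represented by intervals with lengths between $1$ and $n-2$. A proof by weighted digraphs is in \cite{BIT}. The closed walks that we use are the forcing cycles of Gimbel and Trenk \cite{GT}, which Shuchat, Shull and Trenk \cite{SST} applied to the fractional weak discrepancy of interval orders omitting $1\oplus n$. The link between invariant partial orders and quasimorphisms was developed by Ben Simon and Hartnick \cite{BH1,BH2}. For a different excluded poset, the poset $N$, the ordered groups were recently described by Zaguia \cite{Zaguia}.

Section \ref{sec:pre} fixes the terminology and Section \ref{sec:results} states the results. The proofs, except for two short ones, occupy the remaining six sections.

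\section{Prerequisite}\label{sec:pre}

\subsection{Posets}
An \emph{embedding} of posets is an injective map which preserves and reflects the order. We write $x\parallel y$ if $x$ and $y$ are incomparable. The graph of this relation on a poset $P$ is denoted by $Inc(P)$. It is well known that $P$ is the linear sum, over a chain, of the connected components of $Inc(P)$. The symbol $\oplus$ stands for the direct sum, that is, the disjoint union with no comparabilities between the summands. The integer $p$ also denotes the $p$-element chain. The chain of nonnegative integers is $\omega$; adding a greatest element gives $\omega+1$, whose dual is $1+\omega^*$. A poset is \emph{$\Sn$-free} if it embeds no member of $\Sn$. Finite sets count as countable.

\subsection{Ordered groups}
Groups are written additively, even when they are not abelian. An order on a group is \emph{compatible} if it is invariant under left and right translations, and an \emph{ordered group} is a group with a compatible partial order. By a \emph{cone} of a group $G$ we mean a subset $C$ of $G\setminus\{0\}$ closed under addition and conjugation. We write $G_C$ for $G$ with the compatible order given by
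\[x<_Cy\quad\text{if and only if}\quad -x+y\in C.\]
Every compatible order has this form. Intervals of $\RR$, and inequalities between numbers, always refer to the usual order.

Let $inc(0):=\{x\in G: x\parallel0\}$. By translation, $G$ does not embed $1\oplus n$ exactly when $inc(0)$ has no $n$-element chain, that is, when $inc(0)$ is a union of fewer than $n$ antichains. We use the following result.

\begin{theorem}[{\cite[Theorem 4]{PZ}}]\label{thm:PZ}
Let $n\geq2$. An ordered group is $\Sn$-free if and only if it does not embed $1\oplus n$. If it embeds $1\oplus n$, it embeds every member of $\Sn$.
\end{theorem}

Following \cite{PZ}, for two posets $P$ and $Q$ we write $P\preceq Q$ if every ordered group which embeds $Q$ embeds $P$. We write $P\simeq Q$ if $P\preceq Q$ and $Q\preceq P$.

\subsection{Quasimorphisms}
A map $\psi:G\to\RR$ is a \emph{quasimorphism} if $\psi(x+y)-\psi(x)-\psi(y)$ is bounded. It is \emph{homogeneous} if moreover $\psi(kx)=k\psi(x)$ for all $k\in\ZZ$. For every quasimorphism $\psi$, the map $x\mapsto\lim_{k\to\infty}\psi(kx)/k$ is a homogeneous quasimorphism. Homogeneous quasimorphisms are constant on conjugacy classes. See \cite[Section 2.2]{Calegari} for these two facts.

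\section{Presentation of the main results}\label{sec:results}

\subsection{Embedding $\Sn$-free posets into ordered groups}

\begin{theorem}\label{thm:main}
Let $n\geq3$. For a poset $P$ the following are equivalent.
\begin{enumerate}[(i)]
\item $P$ is $\Sn$-free.
\item There are a totally ordered abelian group $A$, an element $\alpha>0$ of $A$ and a cone $C$ with
\[\{x\in A:x\geq(n-2)\alpha\}\subseteq C\subseteq\{x\in A:x\geq\alpha\},\]
such that $A_C$ embeds $P$ and does not embed $1\oplus n$.
\item Some ordered group embeds $P$ and does not embed $1\oplus n$.
\end{enumerate}
If $P$ is finite, one can take $A=\ZZ$ in (ii). If $P$ is countable, one can take $A=\QQ\times\QQ$, ordered lexicographically, with $\alpha$ and $C$ depending only on $n$.
\end{theorem}

For $n=3$ the two sets enclosing $C$ coincide, and we recover the embedding into abelian threshold groups of \cite[Theorem 7]{PZ}. When $A=\ZZ$, the set $C\cup\{0\}$ is a numerical semigroup. Theorem \ref{thm:main} and the next corollary answer the two questions of \cite[Problem 3]{PZ}.

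\begin{corollary}\label{cor:preceq}
Let $n\geq3$ and $P\in\Sn$. A poset $Q$ satisfies $P\preceq Q$ if and only if it embeds a member of $\Sn$.
\end{corollary}
\begin{proof}
The condition is sufficient by Theorem \ref{thm:PZ}. If it fails, Theorems \ref{thm:main} and \ref{thm:PZ} give an ordered group which embeds $Q$ and not $P$.
\end{proof}

We deduce Theorem \ref{thm:main} from a representation in the real numbers.

\begin{theorem}\label{thm:real}
Let $n\geq3$ and let $A$ be a dense subgroup of $\RR$. There is a cone $C$ of $A$ with
\[A\cap[n-2,\infty)\subseteq C\subseteq[1,\infty)\]
and with the following property. A countable poset embeds into $A_C$ if and only if it is $\Sn$-free and embeds neither $\omega+1$ nor $1+\omega^*$.
\end{theorem}

For $n=3$ necessarily $C=A\cap[1,\infty)$, and this is the Scott--Suppes theorem together with its countable version. The constant $n-2$ cannot be lowered, even if the cone is allowed to depend on the poset; compare \cite{SST} for interval orders.

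\begin{proposition}\label{prop:sharp}
Let $n\geq3$ and $c<n-2$. There is a finite $\Sn$-free poset $P$ for which no map $f:P\to\RR$ satisfies both $f(y)-f(x)\geq1$ whenever $x<y$, and $f(y)-f(x)\leq c$ whenever $x\not<y$.
\end{proposition}

\subsection{Ordered groups which do not embed $1\oplus n$}
The next theorem answers \cite[Problem 1]{PZ}. It needs no commutativity or finiteness assumption.

\begin{theorem}\label{thm:groups}
Let $n\geq2$ and let $G$ be a group. Suppose we are given a normal subgroup $H$, a compatible total order on $G/H$, and a map $\varphi:H\to\ZZ$, invariant under conjugation by $G$, such that
\begin{equation}\label{eq:defect}
0\leq\varphi(x+y)-\varphi(x)-\varphi(y)\leq n-2\qquad(x,y\in H).
\end{equation}
Then
\begin{equation}\label{eq:cone}
C:=\{x\in G:x+H>0\text{ in }G/H\}\cup\{x\in H:\varphi(x)\geq1\}
\end{equation}
is a cone and $G_C$ does not embed $1\oplus n$. Conversely, every compatible order on $G$ which does not embed $1\oplus n$ is obtained in this way.
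\end{theorem}

For instance, the Scott--Suppes order corresponds to $H=G=\RR$ and $\varphi(x)=\lfloor x\rfloor$.

\begin{corollary}\label{cor:existence}
For a group $G$ the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ has a compatible order, other than equality, for which $inc(0)$ is a union of finitely many antichains.
\item $G$ has such an order for which $inc(0)$ is a union of at most three antichains.
\item $G$ has a nontrivial totally orderable quotient or a nonzero homogeneous quasimorphism.
\end{enumerate}
\end{corollary}
\begin{proof}
$(i)\Rightarrow(iii)$ Apply Theorem \ref{thm:groups}. If $H\neq G$ we are done. Otherwise $\varphi$ is a quasimorphism on $G$. For $x>0$ and $k\geq1$ we have $\varphi(kx)\geq k$, so the associated homogeneous quasimorphism is nonzero.

$(iii)\Rightarrow(ii)$ Given a nontrivial totally ordered quotient $G/H$, take $\varphi=0$. Given a nonzero homogeneous quasimorphism $\psi$, rescale it so that $|\psi(x+y)-\psi(x)-\psi(y)|\leq\frac12$, and take $H=G$ and $\varphi=\lfloor\psi-\frac12\rfloor$. The integer $\varphi(x+y)-\varphi(x)-\varphi(y)$ lies strictly between $-1$ and $3$, so \eqref{eq:defect} holds with $n=4$. In both cases the cone \eqref{eq:cone} is nonempty.

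$(ii)\Rightarrow(i)$ is immediate.
\end{proof}

With two antichains in place of three, only the first alternative in (iii) remains \cite[Proposition 20]{PZ}. The group $PSL_2(\ZZ)$ separates the two cases, since it is generated by torsion elements and carries the Rademacher quasimorphism (see \cite{BH2}).

\subsection{Limits of the embedding theorem}
By Corollary \ref{cor:preceq} and Theorem \ref{thm:PZ}, if $P\in\Sn$ with $n\geq3$ and $P\preceq Q$, then $Q$ embeds a poset $P'\simeq P$. This fails for infinite chains and for sums of three chains.

\begin{proposition}\label{prop:limits}
In each of the following cases $P\preceq Q$, but $Q$ embeds no poset $P'$ with $P'\simeq P$.
\begin{enumerate}[(a)]
\item $P=1\oplus\omega$ and $Q=1\oplus R$, where $R$ is obtained from $1\oplus2\oplus3\oplus\cdots$ by adding a least and a greatest element.
\item $P=1\oplus1\oplus2$ and $Q$ is the linear sum of $1\oplus1\oplus1$ and $1\oplus4$.
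\end{enumerate}
\end{proposition}

From now on we put $m:=n-2$. We assume $n\geq3$, except in Lemma \ref{lem:length} and Section \ref{sec:groups}, where $n=2$ is allowed.

\section{Chains and walks in $\Sn$-free posets}

For $x\leq y$ in a poset, let $\ell(x,y)$ be the supremum, possibly infinite, of the integers $k\geq0$ for which there is a chain $x=z_0<\dots<z_k=y$. Put $\ell(x,y):=0$ if $x\not\leq y$. Thus $\ell(x,y)\geq1$ exactly when $x<y$.

\begin{lemma}\label{lem:length}
If $P$ does not embed $1\oplus n$, then $\ell(x,z)\leq\ell(x,y)+\ell(y,z)+m$ for all $x,y,z\in P$.
\end{lemma}
\begin{proof}
We may assume that $i:=\ell(x,y)$ and $j:=\ell(y,z)$ are finite. Suppose that $x=z_0<\dots<z_k=z$ with $k\geq i+j+m+1$. The definitions of $i$ and $j$ give $z_i\not<y$ and $y\not<z_{i+m+1}$. As $z_i<z_{i+m+1}$, these two relations also exclude $y=z_i$ and $y=z_{i+m+1}$. Hence $y$ is incomparable to each of the $n$ elements $z_i,\dots,z_{i+m+1}$, a contradiction.
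\end{proof}

\begin{lemma}\label{lem:finite}
Suppose that $P$ does not embed $1\oplus n$. Then $\ell$ takes only finite values if and only if $P$ embeds neither $\omega+1$ nor $1+\omega^*$. This is the case if $Inc(P)$ is connected.
\end{lemma}
\begin{proof}
The relation $\ell(x,y)<\infty$ is transitive by Lemma \ref{lem:length}, and it holds whenever $x\not<y$. So it holds for all pairs if $Inc(P)$ is connected.

A copy of $\omega+1$ or $1+\omega^*$ gives an infinite value of $\ell$. Suppose there is no such copy, and let $x<y$. An infinite chain contains a strictly monotone sequence, so a maximal chain of $\{z:x\leq z\leq y\}$ is finite. Consecutive elements $z<z'$ of this chain have $\ell(z,z')=1$. By transitivity $\ell(x,y)<\infty$.
\end{proof}

A \emph{network} is a directed graph without loops, possibly with parallel arcs, whose arcs have integer weights. The weight of a walk is the sum of the weights of its arcs. A network is \emph{$m$-negative} if every nonempty closed walk has weight at most $-m$. It suffices to check this on simple cycles, because closed walks decompose into simple cycles.

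The network $D(P)$ has the elements of $P$ as vertices. It has an \emph{up arc} $(x,y)$ of weight $1$ whenever $x<y$, and a \emph{side arc} $(x,y)$ of weight $-m$ whenever $x\parallel y$.

\begin{lemma}\label{lem:walk}
If $P$ is $\Sn$-free, every walk from $x$ to $y$ in $D(P)$ has weight at most $\ell(x,y)$, and $D(P)$ is $m$-negative.
\end{lemma}
\begin{proof}
We use induction on the number $s$ of side arcs of the walk. The case $s=0$ is clear. If $s\geq1$, the side arcs cut the walk into runs of $u_0,\dots,u_s$ up arcs, where $u_i\geq0$. If $u_{i-1}+u_i\leq m$ for $1\leq i\leq s$, then $u_0+\dots+u_s\leq ms$ and the weight is at most $0$.

Otherwise the walk has a portion
\[a_0<\dots<a_p\parallel b_0<\dots<b_q,\qquad p,q\geq0,\quad p+q=m+1.\]
No relation $b_j\leq a_i$ holds, since it would give $b_0\leq a_p$. In particular the two chains are disjoint, and they have $n+1$ elements in all. As $P$ is $\Sn$-free, $a_i<b_j$ for some $i,j$, and so $a_0<b_q$. Replace the portion, whose weight is $1$, by the up arc $(a_0,b_q)$ and apply the induction hypothesis.

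Finally, a nonempty closed walk contains a side arc $(y,x)$. The rest of it is a walk from $x$ to $y$, of weight at most $\ell(x,y)=0$.
\end{proof}

\section{Gauges and their amalgamation}

\begin{definition}
A \emph{gauge} on a set $X$ is a map $h:X\times X\to\ZZ$ such that $h(x,x)=0$ for all $x$, and
\begin{align}
h(x,y)+h(y,x)&=-m&&\text{for all }x\neq y,\label{eq:skew}\\
h(x,y)+h(y,z)&\leq h(x,z)&&\text{for all }x,y,z.\label{eq:triangle}
\end{align}
\end{definition}

The relation $h(x,y)\geq1$ is a strict order, which we call the \emph{order of the gauge}.

\begin{lemma}\label{lem:completion}
Let $D$ be an $m$-negative network on a countable set $X$. Suppose that, for all $x,y$, the weights of the walks from $x$ to $y$ are bounded above. Then there is a gauge $h$ on $X$ such that every arc from $x$ to $y$ has weight at most $h(x,y)$.
\end{lemma}
\begin{proof}
List the two-element subsets of $X$ in a sequence of length at most $\omega$. We treat them in turn, adding two arcs each time and preserving both hypotheses.

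At the stage of $\{x,y\}$, let $a,b\in\ZZ\cup\{-\infty\}$ be the suprema of the weights of the walks from $x$ to $y$ and from $y$ to $x$, respectively, in the current network. Since $a+b\leq-m$, there is an integer $t$ with $a\leq t\leq-m-b$. Put $h(x,y):=t$ and $h(y,x):=-m-t$, and add arcs $(x,y)$ and $(y,x)$ with these weights.

A simple cycle through both new arcs has no other arc, so its weight is $-m$. A simple cycle through exactly one of them has weight at most $t+b$ or at most $-m-t+a$. Hence the new network is $m$-negative. Deleting closed subwalks therefore does not decrease the weight of a walk. A simple path uses each new arc at most once, so the weights of the walks between two given vertices are still bounded above.

The union of all these networks is $m$-negative. Put $h(x,x):=0$. For distinct $x,y,z$ we have $h(x,y)+h(y,z)+h(z,x)\leq-m$, which together with \eqref{eq:skew} gives \eqref{eq:triangle}. The other cases of \eqref{eq:triangle} are immediate. If $D$ has an arc of weight $w$ from $x$ to $y$, then $w+h(y,x)\leq-m$, that is, $w\leq h(x,y)$.
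\end{proof}

\begin{lemma}\label{lem:universal}
There is a gauge on a countable set $U$ whose order embeds every countable $\Sn$-free poset which embeds neither $\omega+1$ nor $1+\omega^*$.
\end{lemma}
\begin{proof}
Let $P$ be such a poset. By Lemmas \ref{lem:finite} and \ref{lem:walk}, we may apply Lemma \ref{lem:completion} to $D(P)$, obtaining a gauge $h$. If $x<y$, then $h(x,y)\geq1$. If $x\neq y$ and $x\not<y$, then $D(P)$ has an arc from $y$ to $x$, so $h(y,x)\geq-m$ and $h(x,y)\leq0$. Thus the order of $P$ is the order of $h$. It remains to find a countable gauged set into which all countable gauged sets embed.

We use Fra\"{\i}ss\'e's theorem \cite[Section 7.1]{Hodges}. Let $\mathcal K$ be a hereditary class of finite structures in a countable relational language, with countably many isomorphism types and with the joint embedding and amalgamation properties. The theorem gives a countable structure whose finite substructures lie in $\mathcal K$, and which embeds every countable structure whose finite substructures lie in $\mathcal K$. We view a gauge as the family of binary relations $h(x,y)=k$, $k\in\ZZ$. Only amalgamation, over a possibly empty set, needs a proof.

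Let $h_1,h_2$ be gauges on finite sets $X_1,X_2$ which agree on $X_1\cap X_2$. Form the network on $X_1\cup X_2$ with one arc $(x,y)$, of weight $h_i(x,y)$, for all distinct $x,y$ lying in the same $X_i$. Suppose that it has a simple cycle of weight greater than $-m$, and take a shortest one. By \eqref{eq:skew} this cycle has at least three vertices. It has three consecutive vertices $x,y,z$ in the same $X_i$: take $y$ outside $X_1\cap X_2$ if possible, and arbitrarily otherwise. By \eqref{eq:triangle}, skipping $y$ gives a shorter cycle of weight greater than $-m$, a contradiction.

So the network is $m$-negative. Being finite, it satisfies the other hypothesis of Lemma \ref{lem:completion}. We obtain a gauge $h$ on $X_1\cup X_2$ with $h\geq h_i$ on $X_i\times X_i$, and \eqref{eq:skew} forces equality there.
\end{proof}

\section{An extension lemma and a proof of Proposition \ref{prop:sharp}}

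Let $A$ be an abelian group and let $B,N$ be subsets of $A$ with $0\in N$. The pair $(B,N)$ is \emph{admissible} if there is no relation
\begin{equation}\label{eq:relation}
b_1+\dots+b_u=a_1+\dots+a_s,\qquad b_i\in B,\quad a_j\in N,\quad s\geq1,\quad u\geq m(s-1)+1.
\end{equation}
Terms may be repeated. The next lemma is modelled on the classical criteria for extending a compatible order to a total one \cite[Chapter III]{Fuchs}.

\begin{lemma}\label{lem:extension}
If $(B,N)$ is admissible, there is a cone $C$ which contains $B$ and is disjoint from $N$, such that $A_C$ does not embed $1\oplus n$.
\end{lemma}
\begin{proof}
By Zorn's lemma we may assume that $(B,N)$ is a maximal admissible pair. We first show that $B\cup N=A$.

Suppose that $g\notin B\cup N$. Neither $(B\cup\{g\},N)$ nor $(B,N\cup\{g\})$ is admissible, so there are relations
\[kg+b'=a'\qquad\text{and}\qquad b''=a''+lg,\qquad k,l\geq1.\]
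Here $b'$ and $b''$ are sums of $u'$ and $u''$ elements of $B$, while $a'$ and $a''$ are sums of $s'\geq1$ and $s''\geq0$ elements of $N$, and
\[u'+k\geq m(s'-1)+1,\qquad u''\geq m(s''+l-1)+1.\]
Eliminating $g$ gives $lb'+kb''=la'+ka''$. The left side is a sum of $u:=lu'+ku''$ elements of $B$, and the right side is a sum of $s:=ls'+ks''\geq1$ elements of $N$. We have
\begin{align*}
u&\geq l\bigl(m(s'-1)+1-k\bigr)+k\bigl(m(s''+l-1)+1\bigr)\\
&=m(s-1)+1+(m-1)(k-1)(l-1)\\
&\geq m(s-1)+1.
\end{align*}
This contradicts admissibility. Hence $B\cup N=A$.

The cases $s=1$, $u=1$ and $s=1$, $u=2$ of \eqref{eq:relation} show that $B$ and $B+B$ are disjoint from $N$. So $C:=B$ is a cone. Suppose that $y_1<_C\dots<_Cy_n$ are incomparable to $0$. Then $y_n$ and $-y_1$ belong to $N$, and their sum is the sum of the $m+1$ elements $y_{i+1}-y_i$ of $B$. This is a relation \eqref{eq:relation} with $s=2$, which is impossible.
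\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}
Choose an integer $d\geq2$, prime to $m$, with $m(d-1)/d>c$. Put $a:=m(d-1)$, so that $a$ is prime to $d$. The pair $(\{d\},\{0,a\})$ is admissible in $\ZZ$. Indeed, a relation \eqref{eq:relation} reads $ud=ja$ with $u\geq1$ and $j\leq s$. Then $j=td$ and $u=ta$ for some integer $t\geq1$, and $u=m(j-t)\leq m(s-1)$, contrary to \eqref{eq:relation}.

Take $C$ from Lemma \ref{lem:extension}, and let $P$ be the subposet of $\ZZ_C$ on $\{0,1,\dots,ad\}$. It is $\Sn$-free by Theorem \ref{thm:PZ}. Suppose that $f$ satisfies both conditions. Going from $0$ to $ad$ in $a$ steps equal to $d\in C$ gives $f(ad)-f(0)\geq a$. Going in $d$ steps equal to $a\notin C$ gives $f(ad)-f(0)\leq dc<a$, a contradiction. \hfill$\Box$

\section{Generic maps and proofs of Theorems \ref{thm:main} and \ref{thm:real}}

Let $h$ be a gauge on $X$. By a \emph{list} we mean a finite sequence $L$ of pairs $(x,y)$ of distinct elements of $X$; a pair may be repeated. Its \emph{weight}, and its \emph{value} under a map $f:X\to\RR$, are
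\[w(L):=\sum_{(x,y)\in L}h(x,y),\qquad f(L):=\sum_{(x,y)\in L}\bigl(f(y)-f(x)\bigr).\]

\begin{lemma}\label{lem:generic}
Let $h$ be a gauge on a nonempty countable set $X$ and let $A$ be a dense subgroup of $\RR$. There is a map $f:X\to A$ such that
\begin{enumerate}[(a)]
\item $f(y)-f(x)>h(x,y)$ whenever $x\neq y$;
\item $f(L)\neq0$ for every nonempty list $L$ with $w(L)>-m$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first find a real valued map satisfying (a) with room to spare. For $z\in X$ put $\sigma_z(x):=\frac12(h(z,x)-h(x,z))$. Then
\[\sigma_z(y)-\sigma_z(x)=\tfrac12\bigl(h(z,y)-h(z,x)\bigr)+\tfrac12\bigl(h(x,z)-h(y,z)\bigr).\]
By \eqref{eq:triangle}, both differences on the right are at least $h(x,y)$. If $x\neq y$ and $z\in\{x,y\}$, one of them equals $-h(y,x)=h(x,y)+m$. Fix $o\in X$ and positive numbers $\lambda_z$, $z\in X$, with sum $1$, and put
\[g(x):=\sum_{z\in X}\lambda_z\bigl(\sigma_z(x)-\sigma_z(o)\bigr).\]
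The series converges absolutely, since $h(o,x)\leq\sigma_z(x)-\sigma_z(o)\leq-h(x,o)$. With $\varepsilon_x:=m\lambda_x/4$, we have $g(y)-g(x)\geq h(x,y)+2\varepsilon_x+2\varepsilon_y$ for $x\neq y$. Let $J_x$ be the infinite set of all $t\in A$ with $|t-g(x)|<\varepsilon_x$. Any choice of elements $f(x)\in J_x$ satisfies
\begin{equation}\label{eq:slack}
f(y)-f(x)\geq h(x,y)+\varepsilon_x+\varepsilon_y\qquad(x\neq y),
\end{equation}
and hence (a).

We choose these elements one at a time, along an enumeration of $X$ of length at most $\omega$. Suppose that $f$ is defined on a finite set $Y$ and that (b) holds for lists in $Y$. Let $z$ be the next element, and let $\delta$ be the least $\varepsilon_x$ with $x\in Y\cup\{z\}$. Consider a nonempty list $L$ in $Y\cup\{z\}$ with $w(L)>-m$. If $L$ has at least $m/\delta$ terms, then \eqref{eq:slack} gives $f(L)>0$ for every choice of $f(z)\in J_z$. Only finitely many lists remain. It suffices to show that each of them excludes at most one choice of $f(z)$.

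The value $f(L)$ is an affine function of $f(z)$. Its slope is the number of terms of the form $(x,z)$ minus the number of terms of the form $(z,y)$. If the slope is nonzero, we are done. If it is zero, match the terms $(x,z)$ with the terms $(z,y)$. Replace two matched terms by the single term $(x,y)$ if $x\neq y$, and delete them if $x=y$. This gives a list $L'$ in $Y$ with $f(L')=f(L)$. By \eqref{eq:triangle}, $w(L')\geq w(L)>-m$. The list $L'$ is nonempty: otherwise $L$ would consist of $k\geq1$ couples of opposite terms, and \eqref{eq:skew} would give $w(L)=-km$. Hence $f(L)=f(L')\neq0$ for every choice of $f(z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
Let $(U,h)$ be given by Lemma \ref{lem:universal} and $f:U\to A$ by Lemma \ref{lem:generic}. If $x\neq y$, one of $h(x,y)$ and $h(y,x)$ exceeds $-m$, so (b) shows that $f$ is injective. Put
\[B_0:=\{f(y)-f(x):h(x,y)\geq1\},\qquad N_0:=\{f(y)-f(x):h(x,y)\leq0\}.\]
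Note that $0\in N_0$.

The pair $(B_0,N_0)$ is admissible. Indeed, given a relation \eqref{eq:relation}, form a list $L$ as follows. For each $b_i=f(y)-f(x)$ with $h(x,y)\geq1$, include the term $(x,y)$. For each nonzero $a_j=f(y)-f(x)$ with $h(x,y)\leq0$, include the term $(y,x)$, whose weight is at least $-m$. Then $L$ is nonempty, $f(L)=0$ and $w(L)\geq u-ms>-m$. This contradicts (b).

By (a), $B_0\subseteq[1,\infty)$. For $x\neq y$, (a) also gives $f(y)-f(x)<-h(y,x)=h(x,y)+m$, so $N_0\subseteq(-\infty,m)$. Put
\[B:=B_0\cup\bigl(A\cap[m,\infty)\bigr),\qquad N:=N_0\cup\bigl(A\cap(-\infty,1)\bigr).\]
We still have $B\subseteq[1,\infty)$ and $N\subseteq(-\infty,m)$. Consider a relation \eqref{eq:relation} for $(B,N)$. If some $b_i\geq m$, the left side is at least $m+u-1\geq ms$, while the right side is less than $ms$. If some $a_j<1$, the right side is less than $m(s-1)+1\leq u$, while the left side is at least $u$. So all $b_i$ lie in $B_0$ and all $a_j$ lie in $N_0$, which we have excluded. Hence $(B,N)$ is admissible.

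Let $C$ be given by Lemma \ref{lem:extension}. Then $A\cap[m,\infty)\subseteq C\subseteq[1,\infty)$, and $f(x)<_Cf(y)$ if and only if $h(x,y)\geq1$. So $A_C$ embeds the order of $h$, and with it every poset covered by Lemma \ref{lem:universal}. Conversely, $A_C$ is $\Sn$-free by Theorem \ref{thm:PZ}, and it embeds neither $\omega+1$ nor $1+\omega^*$ because $C\subseteq[1,\infty)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}
The implication $(ii)\Rightarrow(iii)$ is trivial, and $(iii)\Rightarrow(i)$ follows from Theorem \ref{thm:PZ}. Assume (i), and let $C_0$ be the cone of $\QQ$ given by Theorem \ref{thm:real}.

Suppose first that $P$ is finite. It embeds into $\QQ_{C_0}$. Let $d\geq1$ be a common denominator of the elements of its image. Then (ii) holds with $A=\ZZ$, $\alpha=d$ and $C=\{k\in\ZZ:k/d\in C_0\}$.

Suppose next that $P$ is countable. Order $A=\QQ\times\QQ$ lexicographically, the first coordinate being dominant. Put $\alpha:=(0,1)$ and
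\[C:=\{(a,b):a>0\}\cup\{(0,b):b\in C_0\}.\]
The inclusions in (ii) hold, and $A_C$ is the linear sum of copies of $\QQ_{C_0}$ indexed by the chain $\QQ$. As $Inc(1\oplus n)$ is connected, $A_C$ does not embed $1\oplus n$. Each component of $Inc(P)$ embeds into $\QQ_{C_0}$, by Lemma \ref{lem:finite} and Theorem \ref{thm:real}. The chain of these components is countable, so it embeds into the chain $\QQ$. Hence $P$ embeds into $A_C$.

For arbitrary $P$ we use compactness, as is done in \cite{PZ} for $n=3$. Add to the language of totally ordered abelian groups a constant $\alpha$, a unary predicate $C$ and one constant for each element of $P$. A set of first order sentences expresses the conditions in (ii), with the embedding of $P$ given by the new constants. Finitely many of these sentences involve only a finite subposet of $P$, so they can be satisfied in $\QQ$ with $\alpha=1$ and $C=C_0$. Therefore the whole set has a model. \hfill$\Box$

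\section{Proof of Theorem \ref{thm:groups}}\label{sec:groups}

Suppose that $H$, the order on $G/H$ and $\varphi$ are given. The first inequality in \eqref{eq:defect} shows that $\varphi(0)\leq0$ and that the set \eqref{eq:cone} is closed under addition. This set is closed under conjugation, so it is a cone. Suppose that $y_1<_C\dots<_Cy_n$ are incomparable to $0$. They belong to $H$, and $\varphi(-y_1)\leq0$, $\varphi(y_n)\leq0$. Then \eqref{eq:defect} gives
\[m+1\leq\sum_{i=1}^{n-1}\varphi(-y_i+y_{i+1})\leq\varphi(-y_1+y_n)\leq\varphi(-y_1)+\varphi(y_n)+m\leq m,\]
which is absurd.

Conversely, let $G$ be an ordered group which does not embed $1\oplus n$, and write $\ell(x):=\ell(0,x)$. This function is invariant under conjugation, so $\ell(x+y)=\ell(y+x)$. Translation gives $\ell(x,x+y)=\ell(y)$. By Lemma \ref{lem:length}, and by concatenation of chains,
\begin{align}
\ell(x+y)&\leq\ell(x)+\ell(y)+m&&\text{for all }x,y,\label{eq:sub}\\
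\ell(x+y)&\geq\ell(x)+\ell(y)&&\text{for all }x,y\geq0.\label{eq:super}
\end{align}
Let $H$ be the set of $x$ such that $\ell(x)$ and $\ell(-x)$ are finite, and let $E:=\{x:\ell(x)=\infty\}$. By \eqref{eq:sub}, $H$ is a normal subgroup and $E$ is a union of cosets of $H$. The elements of $E$ are strictly positive, and $E$ is a cone by \eqref{eq:super}. As $G$ is the disjoint union of $-E$, $H$ and $E$, the image of $E$ is the cone of a compatible total order on $G/H$.

Let $H^+:=\{q\in H:q\geq0\}$. For $x\in H$ define
\[\varphi(x):=\min\{\ell(x+q)-\ell(q):q\in H^+\}.\]
The minimum exists, since these integers are at least $-\ell(-x)-m$ by \eqref{eq:sub}. The map $\varphi$ is invariant under conjugation by $G$. Taking $q=0$ gives $\varphi(x)\leq\ell(x)$, and \eqref{eq:super} gives equality when $x\geq0$. Hence, for $x\in H$, we have $\varphi(x)\geq1$ if and only if $x>0$. So the order of $G$ is given by \eqref{eq:cone}. It remains to prove \eqref{eq:defect}.

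Let $x,y\in H$ and $q\in H^+$. We claim that $\ell(x+y+q)\geq\varphi(x)+\varphi(y)+\ell(q)$.

\noindent\textbf{Case 1.} $y+q\geq0$. Then
\[\ell(x+y+q)\geq\varphi(x)+\ell(y+q)\geq\varphi(x)+\varphi(y)+\ell(q).\]

\noindent\textbf{Case 2.} $x\geq0$. Then $q+x\in H^+$ and
\[\ell(x+y+q)=\ell(y+q+x)\geq\varphi(y)+\ell(q+x)=\varphi(y)+\ell(x+q)\geq\varphi(y)+\varphi(x)+\ell(q).\]

\noindent\textbf{Case 3.} Neither holds. Then $\varphi(x)\leq\ell(x)=0$ and $\varphi(y)+\ell(q)\leq\ell(y+q)=0$. The claim follows, as $\ell$ is nonnegative.

Thus $\varphi(x+y)\geq\varphi(x)+\varphi(y)$. Next, for $y\in H$ and $q,q'\in H^+$, inequalities \eqref{eq:super} and \eqref{eq:sub} give
\[\ell(q)+\ell(q')\leq\ell(q+q')\leq\ell(q+y)+\ell(-y+q')+m.\]
Since $\ell(q+y)=\ell(y+q)$, minimizing over $q$ and $q'$ yields $\varphi(y)+\varphi(-y)\geq-m$. Therefore
\[\varphi(x)\geq\varphi(x+y)+\varphi(-y)\geq\varphi(x+y)-\varphi(y)-m,\]
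which is the second inequality in \eqref{eq:defect}. \hfill$\Box$

\section{Other direct sums of chains and a proof of Proposition \ref{prop:limits}}

Let $\Gamma_k$ be the group $\ZZ\times\ZZ/k\ZZ$ with the cone $\{(i,0):i\geq1\}$. As a poset it is the direct sum of $k$ copies of the chain $\ZZ$. These groups are used for the same purpose in \cite[Section 9]{PZ}.

\subsection{Proof of (a)}
Suppose that $Q$ embeds $P'$ and that $P'\preceq P$. Since $\Gamma_2$ embeds $P$, it embeds $P'$. So $P'$ is a union of at most two chains of $Q$, and hence is finite. It is then $\Sn$-free for large $n$, and Theorem \ref{thm:main} shows that $P\not\preceq P'$.

Now let $G$ be an ordered group which embeds $Q$. After a translation, there are $a<b$ in $inc(0)$ such that $q:=-a+b$ is a sum of $j$ strictly positive elements for every $j\geq1$. By Zorn's lemma, choose $T$ maximal among the submonoids of $G$ which are closed under conjugation, contain every $x\geq0$ and do not contain $-q$.

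We claim that if $x+p\in T$ for all $p>0$, then $x\in T$. The hypothesis passes to the conjugates of $x$. Let $x_1,\dots,x_j$ be such conjugates and let $p_1,\dots,p_j>0$. Then
\[x_1+\dots+x_j+p_1+\dots+p_j\in T.\]
This follows by induction on $j$: the middle sum $x_j+p_1$ lies in $T$, and moving it to the left replaces it by a conjugate. Consequently $s+q\in T$ for every sum $s$, possibly empty, of conjugates of $x$. The elements $t+s$, with $t\in T$ and $s$ such a sum, form a submonoid closed under conjugation. If $x\notin T$, this submonoid contains $-q$ by maximality, and so it contains $-2q$. Writing $-2q=t+s$, we get $-q=t+(s+q)\in T$. This contradiction proves the claim.

By the claim, $G\setminus T$ has no maximal element. Hence there is a chain $-q=z_0<z_1<\cdots$ with $z_i\not\geq0$ for all $i$. Note that $b+z_i\geq b+z_0=a$, so $b+z_i\not\leq0$. If no $b+z_i$ is strictly positive, these elements form a copy of $\omega$ in $inc(0)$. Otherwise $-b<z_i$ for all large $i$. For these $i$ we have $z_i\not\leq0$, since $b\parallel0$, and the corresponding $z_i$ form a copy of $\omega$ in $inc(0)$. In both cases $G$ embeds $1\oplus\omega$. \hfill$\Box$

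\subsection{Proof of (b)}
Suppose that $Q$ embeds $P'$ and that $P'\preceq P$. Since $\Gamma_3$ embeds $P$, the poset $P'$ is a direct sum of chains. So it is a chain, or it embeds into one of the two summands of $Q$. Therefore it embeds into $\Gamma_2$, or into $\ZZ/3\ZZ$ ordered by equality. Neither group embeds $P$, so $P\not\preceq P'$.

Now suppose that an ordered group $G$ embeds $Q$ but not $P$. Then $inc(0)$ does not embed $1\oplus2$, so it is a linear sum of antichains, which we call levels. The map $x\mapsto-x$ permutes the levels and reverses their order. Hence it fixes at most one level.

Let $L$ be a level with at least two elements; one exists because $G$ embeds $1\oplus1\oplus1$. Let $a,b\in L$ be distinct. The translates $\{-a,0,b-a\}$ and $\{-b,a-b,0\}$ of $\{0,a,b\}$ are antichains, so $b-a$ and $a-b$ both lie in the level $-L$. They are inverses of each other, so $L=-L$ and $a-b\in L$. It follows that $L$ is the only level with more than one element, and that $L\cup\{0\}$ is a subgroup.

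Since $inc(0)$ contains a four-element chain, it contains elements $c<c'$ which are both above $L$ or both below $L$. Passing to inverses if necessary, we may assume that they are above $L$. Let $a\in L$. From $-a<c$ we get $0<c+a$, so $c+a\not\leq c'$. Also $c'\not\leq c+a$, since otherwise $c<c+a$ and $0<a$. Thus $-c'+c+a\in inc(0)$ for all $a\in L$. These elements form an antichain with at least two elements, so they lie in $L$. Hence $-c'+c\in L\cup\{0\}$, which contradicts $-c'+c<0$. \hfill$\Box$

\medskip

We have not determined the quasi-order $\preceq$ on all finite posets. Corollary \ref{cor:preceq} and Proposition \ref{prop:limits} suggest the following question.

\begin{problem}
For which finite posets $P$ does $P\preceq Q$ always imply that $Q$ embeds a poset $P'\simeq P$?
\end{problem}

\end{document}
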